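\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lame}{\mathscr L}

\title[Variation diminishing polynomial approximation]{Lam\'e Bands and the Exact Order of Variation Diminishing Polynomial Approximation}
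\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We determine the best order of approximation by linear operators that map
$C[0,1]$ into the polynomials of degree at most $n$ and never increase the
number of sign changes. The Bernstein operators belong to this class and have
error of order $n^{-1}$ on smooth functions, while positivity alone limits the
order to $n^{-2}$. We prove that the exact order is $n^{-2}\log^4n$. It is
attained by sampling operators that have totally positive fundamental
polynomials, reproduce linear functions, and satisfy a pointwise estimate by
the second modulus of smoothness with step $n^{-1}\log^2n\sqrt{t(1-t)}$. The
construction takes a Bernstein basis for the first spectral band of a Lam\'e
operator and removes its high frequencies by positive local averaging. The
lower bound combines factorial decay of the corner minors of totally
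nonnegative matrices with a logarithmic integral inequality. The exact order
on every Lipschitz class of smoothness at most two follows.
\end{abstract}
\maketitle

\section{Introduction and main results}

We study how fast a linear method of polynomial approximation can converge if
it is not allowed to create sign changes. The standard example of such a
method is the Bernstein operator
\[
 \mathscr B_nf(t)=\sum_{i=0}^nf(i/n)\binom ni t^i(1-t)^{n-i}.
\]
Its variation diminishing property goes back to P\'olya and Schoenberg
\cite{PolyaSchoenberg}, and Schoenberg \cite{Schoenberg1959} made this property
the basis of a general class of approximation methods; see also \cite{Cottin}.

The error of $\mathscr B_n$ on the function $t^2$ is $t(1-t)/n$. This slow
convergence raises the question whether a polynomial operator can both preserve
shape and approximate quickly \cite{AldazRender,BerensDeVore}. Berens and
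DeVore showed that the Bernstein rate cannot be improved if convexity of every
order is to be preserved. For variation diminution, the bounds we know in the
literature are the Bernstein rate $n^{-1}$ and Korovkin's barrier $n^{-2}$ for
positive operators \cite{Korovkin}.

We show that neither bound is sharp, and we find the exact order between them.

\subsection*{Variation diminution and the exact order}
Let $\Pi_n$ be the space of real polynomials of degree at most $n$, let
$\|\cdot\|$ be the uniform norm on $[0,1]$, and put $e_i(t)=t^i$. For a real
vector $c$, let $\var(c)$ be its number of sign changes after the zero entries
are removed. For a function $f$, let $\var(f)$ be the supremum of
$\var(f(t_1),\ldots,f(t_k))$ over all $t_1<\cdots<t_k$ in its domain. We write
$\mathcal V_n$ for the class of linear operators $T:C[0,1]\to\Pi_n$ such that
\[
 \var(Tf)\le\var(f)\qquad(f\in C[0,1]).
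\]
No representation formula, continuity or reproduction property is assumed.
Throughout, $c$ and $C$ denote positive absolute constants, and
\[
 h_n=\frac{\log^2n}{n}\qquad(n\ge2).
\]

\begin{theorem}[Exact order of variation diminishing approximation]
\label{thm:main}
For every $n\ge2$,
\[
 c\,\frac{\log^4n}{n^2}\le
 \inf_{T\in\mathcal V_n}\ \max_{i=0,1,2}\|Te_i-e_i\|
 \le C\,\frac{\log^4n}{n^2}.
\]
\end{theorem}

Thus variation diminution costs no power of $n$ beyond positivity, but it does
exclude the order $n^{-2}$. Each of the two inequalities is a consequence of a
more precise statement.

\subsection*{Operators attaining the exact order}
A finite ordered system of functions $(u_j)$ is \emph{totally positive} (TP) on
an interval if
\[
 \det[u_{j_s}(t_r)]_{r,s=1}^k>0
\]
for all $k\ge1$, all $j_1<\cdots<j_k$ and all points $t_1<\cdots<t_k$ of the
interval. It is \emph{totally nonnegative} (TN) if these determinants are
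nonnegative. We use the same terms for matrices. Let $\omega_2$ denote the
second modulus of smoothness on $[0,1]$.

\begin{theorem}[Totally positive operators of optimal order]
\label{thm:construction}
For every $n\ge2$ there are nodes $0=\xi_0<\cdots<\xi_N=1$ and polynomials
$p_0,\ldots,p_N\in\Pi_n$, forming a TP system on $(0,1)$, such that
\[
 T_nf=\sum_{j=0}^Nf(\xi_j)p_j
\]
has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operator $T_n$ belongs to $\mathcal V_n$, fixes $e_0$ and $e_1$, and
preserves monotonicity and convexity.
\item For $0\le t\le1$, one has $0\le T_ne_2(t)-t^2\le Ch_n^2\,t(1-t)$.
\item For $f\in C[0,1]$ and $0\le t\le1$,
\[
 |T_nf(t)-f(t)|\le C\,\omega_2\bigl(f,h_n\sqrt{t(1-t)}\bigr).
\]
\end{enumerate}
\end{theorem}

By (i), the graph of $T_nf$ crosses any straight line at most as often as the
graph of $f$. Parts (ii) and (iii) are the estimates that a Bernstein operator
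achieves only at degree about $n^2/\log^4n$.

The construction begins outside the polynomials. A Lam\'e operator with about
$N$ deep wells has one very small eigenvalue for each well. The corresponding
eigenspace has a TP basis, and the spectral gap forces each basis function to
concentrate in a single well. The Bloch functions of this operator are
parametrized by an elliptic curve. This allows us to cut off their high
frequencies by an operation that acts on the first band, up to an exponentially
small error, as integration against positive measures with very short supports.
Such averages retain total nonnegativity on a fine grid. A Bernstein operator
of very high degree then gives exact total positivity without raising the
degree.

\subsection*{The obstruction at smaller scales}
No member of $\mathcal V_n$ resolves all oscillations at a scale much smaller
than $h_n$.

\begin{theorem}[Resolution limit]
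\label{thm:obstruction}
There is an absolute constant $c_0>0$ with the following property. If $n\ge2$,
$T\in\mathcal V_n$ and $0<h\le c_0h_n$, then some $f\in C^\infty[0,1]$ satisfies
\[
 \|f^{(i)}\|\le Ch^{-i}\quad(i=0,1,2),\qquad \|Tf-f\|>\tfrac12 .
\]
\end{theorem}

The two logarithms in $h_n$ have different origins. In a TN matrix close to the
identity, a large minor with consecutive rows and columns decays factorially
with its distance from the diagonal. This gives one logarithm. The second is
the cost of imposing such decay on a polynomial over all dyadic distances at
once.

\subsection*{Consequences and related comparisons}
For $0<\alpha\le2$, let $\mathcal H^\alpha$ be the set of $f\in C[0,1]$ with
$\|f\|\le1$ and $\omega_2(f,s)\le s^\alpha$ for $0<s\le1/2$.

\begin{corollary}[Exact order on Lipschitz classes]
\label{cor:lipschitz}
For $0<\alpha\le2$ and $n\ge2$,
\[
 c\,h_n^\alpha\le\inf_{T\in\mathcal V_n}\ \sup_{f\in\mathcal H^\alpha}\|Tf-f\|
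 \le C\,h_n^\alpha .
\]
\end{corollary}

The closest earlier result is the theorem of Berens and DeVore
\cite{BerensDeVore}. If a linear operator $T:C[0,1]\to\Pi_n$ fixes $e_0,e_1$
and preserves nonnegativity of the derivatives of orders $0,\ldots,n$, then
$Te_2\ge\mathscr B_ne_2$. Extensions to operators whose Bernstein coefficients
are positive functionals appear in \cite{BustamanteQuesada,AldazRender}.
Carnicer and Pe\~na \cite{CarnicerPena} proved that the Bernstein basis is
optimal among the normalized TN \emph{bases} of $\Pi_n$.
Theorem~\ref{thm:construction} shows that the rate $n^{-1}$ is no longer a
barrier for TN systems that span a proper subspace. For large $n$, our systems
have about $n/\log^2n$ members.

In the other direction, positive polynomial operators can satisfy
Theorem~\ref{thm:construction}(iii) with $1/n$ in place of $h_n$; see
\cite{GavreaGonskaKacso} for these DeVore--Gopengauz inequalities. By
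Theorem~\ref{thm:main}, no such sequence of operators is variation diminishing
for infinitely many $n$.

Section~\ref{sec:tp} collects the facts on total positivity that we use.
Section~\ref{sec:lower} proves the lower bounds.
Sections~\ref{sec:lame}--\ref{sec:polynomials} construct the localized basis and
its polynomial model, and Section~\ref{sec:assembly} assembles the operators.
Two explicit calculations are placed in the appendices.

\section{Totally positive systems}
\label{sec:tp}

\subsection{Classical facts}
For a matrix $P$, write $P[I\mid J]$ for the submatrix with rows $I$ and columns
$J$, and $\|P\|_\infty$ for the largest sum of absolute values in a row. Let
$E_{i,j}$ be the matrix units. We use four classical results; see
\cite{Pinkus}, and also \cite{Schoenberg1930} for (T1)--(T2) and
\cite{FominZelevinsky} for (T4).
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $(u_j)$ is a TN system, then $\var(\sum_jc_ju_j)\le\var(c)$.
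\item (Schoenberg) If a nonsingular square matrix $P$ satisfies
$\var(Pc)\le\var(c)$ for every $c$, then its nonzero minors of any fixed order
have the same sign.
\item (Fekete) A matrix is TP if all its minors with consecutive rows and
consecutive columns are positive. Hence, in proving that a system is TP, it
suffices to consider consecutive indices $j_1,\ldots,j_k$.
\item (Loewner--Whitney) A nonsingular TN matrix has the form $\Lambda DU$,
where $D$ is diagonal with positive entries, and $\Lambda$ and $U^{\mathsf T}$
are finite products of matrices $I+sE_{i+1,i}$ with $s\ge0$.
\end{enumerate}

\subsection{Integration of a totally positive system}
The next lemma is a form of the integral recursion for generalized B-splines
\cite{BisterPrautzsch}. It turns probability densities into a partition of
unity.

\begin{lemma}[Integration step]
\label{lem:integration}
Let $u_1,\ldots,u_m\in C[0,1]$ be TP on $(0,1)$, with $\int_0^1u_j=1$. Put
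$U_j(t)=\int_0^tu_j$, $U_0=1$ and $U_{m+1}=0$. Then the functions
$q_j=U_j-U_{j+1}$, $0\le j\le m$, form a TP system on $(0,1)$.
\end{lemma}

\begin{proof}
Let $\nu_0$ and $\nu_{m+1}$ be the unit masses at $0$ and $1$, and let
$d\nu_j=u_j\,dt$ otherwise. Then $U_j(t)=\nu_j([0,t])$ for $0<t<1$. Take
$0<t_1<\cdots<t_k<t_{k+1}=1$, and put $I_1=[0,t_1]$ and $I_r=(t_{r-1},t_r]$ for
$r\ge2$. Since each $\nu_j$ has mass one, column and row subtractions give
\[
 \det[q_{i+s-1}(t_r)]_{r,s=1}^k
 =\det[\nu_{i+s-1}([0,t_r])]_{r,s=1}^{k+1}
 =\det[\nu_{i+s-1}(I_r)]_{r,s=1}^{k+1}.
\]
If $\nu_0$ occurs, it gives the first unit vector in the first column. If
$\nu_{m+1}$ occurs, it gives the last unit vector in the last column. After
expansion along these columns, what remains is the integral of a collocation
minor of $(u_j)$ over a product of ordered intervals. It is positive, and (T3)
applies.
\end{proof}

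\section{Corner minors and the lower bound}
\label{sec:lower}

We apply a one-variable polynomial inequality to a determinant of large order.
Total nonnegativity supplies the decay of that determinant.

\subsection{Two inequalities}

\begin{lemma}[Factorial decay of corner minors]
\label{lem:corner}
Let $1\le d\le k/2$, and let $P$ be a TN matrix of order $k+d$ with
$\|P-I\|_\infty\le1/2$. Then
\[
 \det P[d+1,\ldots,d+k\mid1,\ldots,k]\le2^k(d!)^{-k/2}.
\]
\end{lemma}

\begin{proof}
Write $P=\Lambda DU$ as in (T4), with $D=\diag(D_i)$. The number $1/D_i$ is the
last diagonal entry of the inverse of the leading $i\times i$ block of $P$.
This inverse has norm at most $2$, so $D_i\ge1/2$. All three factors have
nonnegative entries, whence $\Lambda_{i+1,i}D_i\le P_{i+1,i}\le1/2$. Therefore
$\Lambda_{i+1,i}\le1$.

The minor in question equals $D_1\cdots D_k$ times the same minor of $\Lambda$.
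The first factor is a principal minor of $P$ and is at most $2^k$. Expand the
second by Cauchy--Binet along the factorization of $\Lambda$. Each term
describes a way of moving the set $\{1,\ldots,k\}$ to $\{d+1,\ldots,d+k\}$.
A factor $I+sE_{i+1,i}$ either leaves the current set unchanged, with weight
$1$, or is used to replace $i$ by $i+1$, with weight $s$. The term is determined
by the collection of factors used.

The number $\ell_i$ of factors of index $i$ that are used is the total decrease
in the number of elements not exceeding $i$. It is the same for every term, and
$\ell_i=d$ for $d\le i\le k$. The parameters $s$ of all factors of index $i$ have
sum $\Lambda_{i+1,i}\le1$, so their $\ell_i$th elementary symmetric function is
at most $1/\ell_i!$. The minor of $\Lambda$ is therefore at most
$\prod_i1/\ell_i!\le(d!)^{-(k-d+1)}$.
\end{proof}

The second inequality is a finite version of the classical bound for the
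logarithmic integral of a function of exponential type \cite{Koosis}.

\begin{lemma}[Logarithmic integral of a polynomial]
\label{lem:logint}
Let $A\ge2$ and $Q\in\Pi_\nu$. If $|Q|\le1$ on $[-A,A]$ and $Q(0)\ne0$, then
\[
 \int_{-A}^A\log\frac1{|Q(s)|}\,\frac{ds}{1+s^2}
 \le C\left(\frac\nu A+\log\frac1{|Q(0)|}\right).
\]
\end{lemma}

\begin{proof}
Let $g(z)=\log|z/A+\sqrt{z^2/A^2-1}|\ge0$ be the Green function of the
complement of $[-A,A]$. By the maximum principle, $H=\nu g-\log|Q|$ is
nonnegative. It is lower semicontinuous on $\C$ and superharmonic in the upper
and lower half-planes.

On the unit circle, $g\le C/A$, and the mean of $\log|Q|$ is at least
$\log|Q(0)|$. Hence there is a point $z_0$ with $|z_0|=1$ and $|\Im z_0|\ge1/2$
at which
\[
 H(z_0)\le\frac32\left(\frac{C\nu}A+\log\frac1{|Q(0)|}\right).
\]
The value $H(z_0)$ is at least the Poisson integral of $H|_\R$. The Poisson
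kernel at $z_0$ is at least $1/(4\pi(1+s^2))$, and $H=\log(1/|Q|)$ on $[-A,A]$.
\end{proof}

\subsection{Proof of the resolution limit}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix $\varphi\in C^\infty(\R)$ with $0\le\varphi\le1$, supported in $(-1/2,1/2)$
and equal to $1$ on $[-1/4,1/4]$. Put $k=\lfloor1/(8h)\rfloor$ and
\[
 \varphi_j(t)=\varphi\left(\frac{t-1/2}{h}-j\right),\qquad
 u_j=T\varphi_j\qquad(1\le j\le2k).
\]
Since $h_n<1$, a small value of $c_0$ makes $k$ large and gives
$k\ge n/(16c_0\log^2n)\ge\sqrt n$.

Every function $f=\sum_j\pm\varphi_j$ satisfies the derivative bounds of the
theorem. Suppose that all of them satisfy $\|Tf-f\|\le1/2$. Choosing the signs
separately for each $t$, we obtain
\begin{equation}\label{eq:bumps}
 \sum_{j=1}^{2k}|u_j(t)-\varphi_j(t)|\le\frac12\qquad(0\le t\le1).
\end{equation}
Consider the polynomial
\[
 Q(s)=2^{-k}\det\bigl[u_j\bigl(\tfrac12+(i+s)h\bigr)\bigr]_{i,j=1}^k\in\Pi_{kn}.
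\]
For $|s|\le2k$, all arguments lie in $[0,1]$, and the absolute row sums are at
most $3/2$. Thus $|Q|\le1$ on $[-2k,2k]$. At $s=0$ the matrix is within $1/2$ of
the identity in $\|\cdot\|_\infty$. Its eigenvalues have modulus at least $1/2$,
so $|Q(0)|\ge4^{-k}$.

Let $1\le d\le k/2$ be an integer, let $|\theta|\le1/4$, and put
\[
 P=\bigl[u_j\bigl(\tfrac12+(i+\theta)h\bigr)\bigr]_{i,j=1}^{k+d}.
\]
By \eqref{eq:bumps}, $\|P-I\|_\infty\le1/2$, so all principal minors of $P$ are
positive. Moreover,
\[
 \var(Pc)\le\var\Bigl(T\sum_jc_j\varphi_j\Bigr)
 \le\var\Bigl(\sum_jc_j\varphi_j\Bigr)=\var(c).
\]
By (T2), $P$ is TN. Lemma~\ref{lem:corner} gives
$|Q(d+\theta)|\le(d!)^{-k/2}$. Lemma~\ref{lem:logint}, with $A=2k$ and $\nu=kn$,
now yields
\[
 c\,k\log^2k\le k\sum_{1\le d\le k/2}\frac{\log d!}{d^2}\le C(n+k).
\]
As $k$ is large, $k\log^2k\le Cn$. The lower bounds for $k$ give instead
$k\log^2k\ge n/(64c_0)$. This is a contradiction when $c_0$ is small enough.
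\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $T\in\mathcal V_n$ and $\varepsilon=\max_{i\le2}\|Te_i-e_i\|$. We may assume
that $\varepsilon\le1/10$, so that $Te_0>0$.

We first check that $T$ is positive. Suppose that $f\ge0$ and that $Tf$ takes a
negative value. For every $s>0$, the function $Tf+sTe_0$ has no sign change.
The continuous function $Tf/Te_0$ must therefore be a negative constant $-s_0$.
Then $g=f+s_0$ is strictly positive and $Tg=0$. Adding a large multiple of $g$
to an arbitrary function shows that no image of $T$ changes sign. But
$T(e_1-e_0/2)$ does change sign.

Positivity and Taylor's formula give, for $f\in C^2[0,1]$,
\[
 \|Tf-f\|\le\varepsilon\|f\|+2\varepsilon\|f'\|+2\varepsilon\|f''\|.
\]
Applying this to the function in Theorem~\ref{thm:obstruction}, with $h=c_0h_n$,
gives $\varepsilon\ge ch_n^2$.
\end{proof}

\section{A localized basis for the first Lam\'e band}
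\label{sec:lame}

From now on, $N$ is an integer larger than a suitable absolute constant, and
\[
 S=100\log N.
\]
All implied constants are absolute. We make no attempt to economize on powers
of $N$, since they affect only the constant in Theorem~\ref{thm:construction}.

\subsection{Bloch functions}
Define
\[
 \Theta(x,a)=\sum_{j\in\Z}e^{-S(x-j)^2+\ii ja},\qquad
 \vartheta(x)=\Theta(x,0),\qquad\vartheta_*(x)=\vartheta(x+\tfrac12),
\]
and
\[
 \kappa(a)=2S\sum_{k\ge0}\frac{\sin a}{\cosh((2k+1)S)-\cos a},\qquad
 \omega(a)=a+\kappa(a).
\]
The function $\kappa$ is odd and $2\pi$-periodic. Its poles are simple and form
the set
\[
 \mathcal P=\ii S+2\pi\Z+2\ii S\Z.
\]
For $a\notin\mathcal P$, put $\psi_a(x)=\Theta(x,a)e^{\ii x\kappa(a)}$. Primes on
$\psi_a$ and $\Theta$ denote derivatives in $x$. Finally, let
\[
 \Lame g=-g''+2\frac{\vartheta_*'}{\vartheta_*}g'
 -\Bigl(\frac{\vartheta_*''}{\vartheta_*}+E_0\Bigr)g,\qquad
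 E_0=-\frac{\vartheta''(0)}{\vartheta(0)}-\frac{\vartheta_*''(0)}{\vartheta_*(0)}.
\]

The next lemma is Hermite's solution of the Lam\'e equation of index one
\cite[Chapter~XXIII]{WhittakerWatson}, with the theta denominator cleared.
Appendix~\ref{app:lame} verifies it in our normalization.

\begin{lemma}[Bloch functions]
\label{lem:bloch}
The function $\omega$ has period $2\ii S$, and $\kappa(a)-2S/(a-\ii S)$ is
holomorphic and $O(S)$ for $|a-\ii S|\le2$. For $a\notin\mathcal P$,
\begin{equation}\label{eq:fourier}
 \psi_a(x)=\sqrt{\pi/S}\sum_{l\in\Z}e^{-(a+2\pi l)^2/(4S)}
 e^{\ii(\omega(a)+2\pi l)x},
\end{equation}
and
\begin{equation}\label{eq:multipliers}
 \psi_{a+2\pi}=\psi_a,\qquad\psi_{a+2\ii S}=e^{S-\ii a}\psi_a,\qquad
 \psi_a(x+1)=e^{\ii\omega(a)}\psi_a(x).
\end{equation}
Moreover, $\Lame\psi_a=\lambda(a)\psi_a$, where
$\lambda(a)=2S(\kappa'(0)-\kappa'(a))$ is an even elliptic function of order two
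with periods $2\pi$ and $2\ii S$.
\end{lemma}

For real $a$ and $x$, we have $\psi_a(-x)=\psi_{-a}(x)=\overline{\psi_a(x)}$.
The defining series also give
\begin{equation}\label{eq:real-bounds}
 |\kappa(a)|+|\lambda(a)|\le CS^2e^{-S}\le N^{-99},\qquad
 1\le\vartheta(x)e^{S\dist(x,\Z)^2}\le3.
\end{equation}
In particular, $\vartheta,\vartheta_*\ge N^{-25}$ on $\R$. Both functions are
$O(1)$ for $|\Im x|\le S^{-1/2}$, so their first two derivatives are $O(S)$ on
the strip of half this width. Consequently,
\begin{equation}\label{eq:coefficients}
 \text{the coefficients of $\Lame$ are holomorphic and bounded by $N^{26}$ for
 $|\Im x|\le N^{-30}$.}
\end{equation}

\subsection{The first band}
Put $m=e^{-S/2}(\vartheta/\vartheta_*)^2$. This weight is even and $1$-periodic,
and by \eqref{eq:real-bounds} it is comparable to $e^{-2S\dist(x,\Z)}$ up to
absolute constants. Since $\Lame\vartheta=0$,
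\[
 Lf:=\vartheta^{-1}\Lame(\vartheta f)=-\frac{(mf')'}m.
\]
Consider $L$ on $[0,N]$ with Neumann conditions and the inner product
$\langle f,g\rangle=\int_0^Nfg\,m\,dx$. Let $0=\lambda_0<\lambda_1<\cdots$ be its
eigenvalues, and let $y_k$ be the eigenfunctions with $y_k(0)=1$. They extend to
even, $2N$-periodic, real-analytic functions. Put
\[
 V=\operatorname{span}\{y_0,\ldots,y_N\}.
\]
Since $\omega(0)=0$ and $\omega(\pi)=\pi$, we can choose $a_k\in[0,\pi]$ with
$\omega(a_k)=\pi k/N$ for $0\le k\le N$. Set $\Psi_k=\Re\psi_{a_k}$ on $\R$, and
write $\|f\|_\Z=\max_{j\in\Z}|f(j)|$.

\begin{lemma}[Spectral gap and lattice values]
\label{lem:band}
One has
\begin{equation}\label{eq:gap}
 \lambda_N\le N^{-99},\qquad\sum_{k>N}\lambda_k^{-1}\le CN.
\end{equation}
If $f\in V$, then $\vartheta f=\sum_{k=0}^Nc_k\Psi_k$ with $|c_k|\le C\|f\|_\Z$,
and
\begin{equation}\label{eq:lattice}
 \vartheta(x)f(x)=\sum_{j\in\Z}f(j)e^{-S(x-j)^2}+O\bigl(N^{-98}\|f\|_\Z\bigr)
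 \qquad(x\in\R).
\end{equation}
In particular, $|f|\le2\|f\|_\Z$ on $\R$, and
$f(x)=f(j)+O(N^{-50}\|f\|_\Z)$ for $j\in\Z$ and $|x-j|\le1/4$.
\end{lemma}

\begin{proof}
The $N+1$ conditions $f(0)=\cdots=f(N)=0$ turn the quadratic form of $L$ into
that of $N$ copies of the Dirichlet problem on $[0,1]$. By the min--max
principle, $\lambda_{N+i}$ is at least the $i$th eigenvalue of this direct sum,
for $i\ge1$. The diagonal of the Dirichlet Green function on $[0,1]$ is at most
$\min\{\int_0^x1/m,\int_x^11/m\}$. Taking the trace gives
\[
 \sum_{k>N}\lambda_k^{-1}\le2N\int_0^{1/2}\!\int_0^x\frac{m(x)}{m(y)}\,dy\,dx\le CN.
\]

Each $\Psi_k/\vartheta$ is even and $2N$-periodic. It is thus a Neumann
eigenfunction, with eigenvalue $\lambda(a_k)\le N^{-99}<\lambda_{N+1}$. At the
integers,
\[
 \Psi_k(j)=\Theta(0,a_k)\cos(\pi kj/N),\qquad\Theta(0,a_k)=1+O(e^{-S}).
\]
Hence these $N+1$ eigenfunctions are linearly independent and span $V$. This
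proves \eqref{eq:gap}, and discrete cosine inversion gives the bound for $c_k$.

Next,
\[
 \psi_a(x)=\sum_{j\in\Z}e^{-S(x-j)^2}e^{\ii j\omega(a)}e^{\ii(x-j)\kappa(a)}.
\]
For real $a$, replacing the last factor by $1$ causes an error $O(N^{-99})$.
Take real parts, sum with the coefficients $c_k$, and use
$\vartheta(0)=1+O(e^{-S})$. This gives \eqref{eq:lattice}. For the last two
assertions, divide by $\vartheta\ge N^{-25}$. The weights
$e^{-S(x-j)^2}/\vartheta(x)$ have sum one, and the $j$th weight is
$1-O(e^{-S/2})$ when $|x-j|\le1/4$.
\end{proof}

\subsection{Localization of the Bernstein basis}
Like every extended Chebyshev space, $V$ has a Bernstein basis defined by
vanishing orders at the endpoints \cite{CarnicerMainarPena}; here evenness
doubles these orders. We use that $L$ has a symmetrizable tridiagonal matrix in
this basis, as a Jacobi operator has in the classical one
\cite[Appendix~B]{Jin}. Related intertwinings for birth and death chains appear
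in \cite{DiaconisMiclo}. The operator $\mathscr D$ below is the analogue of the
Durrmeyer operator, which was diagonalized in the classical case by Derriennic
\cite{Derriennic}.

\begin{proposition}[A localized totally nonnegative basis]
\label{prop:basis}
There are real combinations $b_j=\sum_{k=0}^Nc_{jk}\Psi_k$, $0\le j\le N$, with
$|c_{jk}|\le C$, that form a TN system on $[0,N]$ and satisfy
\begin{equation}\label{eq:b-localized}
 \bigl|b_j(x)-e^{-S(x-j)^2}\bigr|\le CN^{-50}\qquad(0\le x\le N).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: total positivity.}
A nonzero $f\in V$ has at most $2N$ zeros per period, counted with multiplicity.
This is Sturm's theorem (see \cite{BerardHelffer}), and we recall the argument.
By Rolle's theorem on the circle, $L$ does not decrease the number of zeros of
a nonconstant element of $V$. If $y_k$ is the highest eigenfunction occurring
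in $f$ and $k\ge1$, then $\lambda_k^{-r}L^rf$ converges in $C^1$ to a nonzero
multiple of $y_k$. The latter has exactly $2k$ zeros per period, all simple.

Elements of $V$ are even about $0$ and about $N$. Thus $N$ linear conditions
give a nonzero $B_j\in V$ that vanishes to order at least $2j$ at $0$ and at
least $2(N-j)$ at $N$. By the zero count, these orders are exact and $B_j$ has
no zero in $(0,N)$. Choose $B_j>0$ there. The functions $B_0,\ldots,B_N$ form a
basis of $V$.

A nontrivial combination of $k$ consecutive $B_j$ has at least $2(N-k+1)$ zeros
at $0$ and $N$ together. By evenness it has at most $k-1$ zeros in $(0,N)$.
Hence $\det[B_{i+s-1}(x_r)]_{r,s=1}^k$ does not vanish for
$0<x_1<\cdots<x_k<N$. Taking $x_r=r\epsilon$ with $\epsilon\downarrow0$ shows
that it has the sign of the Vandermonde determinant $\det[r^{2(s-1)}]$, which is
positive. By (T3), the basis is TP on $(0,N)$, and hence TN on $[0,N]$.

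\smallskip
\noindent\emph{Step 2: a commuting operator.}
The operator $L$ lowers each positive endpoint order by exactly two and reverses
the sign of the leading coefficient. Therefore $LB_j=\sum_iA_{ij}B_i$, where $A$
is tridiagonal with negative entries next to the diagonal. By the
Perron--Frobenius theorem, the eigenvector of $A$ for its least eigenvalue $0$
has nonzero entries of one sign. This is the coefficient vector of the constant
function, so after positive rescaling we have $\sum_jB_j=1$.

Put $w_j=\langle B_j,1\rangle$. Since $L1=0$ and $\langle LB_j,1\rangle=0$, the
tridiagonal matrix $(w_iA_{ij})$ has zero row sums and zero column sums. It is
therefore symmetric. Define
\[
 \mathscr Df=\sum_{j=0}^Nw_j^{-1}\langle f,B_j\rangle B_j\qquad(f\in V).
\]
Both $\mathscr D$ and $L$ are self-adjoint on $V$. So is $L\mathscr D$, because
$(A_{ij}/w_j)$ is symmetric. Thus $\mathscr D$ commutes with $L$, and
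$\mathscr Dy_k=\gamma_ky_k$ with $\gamma_0=1$.

\smallskip
\noindent\emph{Step 3: the eigenvalues of $\mathscr D$.}
Set one variable equal to $0$ in the two expansions of the kernel of
$\mathscr D$. This gives
\[
 \frac{B_0(x)}{w_0}=\sum_{k=0}^N\frac{\gamma_ky_k(x)}{\langle y_k,y_k\rangle}.
\]
Since $(L^rB_0)(N)=0$ for $0\le r<N$, the numbers
$\gamma_ky_k(N)/\langle y_k,y_k\rangle$ are proportional to
$\prod_{j\le N,\,j\ne k}(\lambda_k-\lambda_j)^{-1}$.

Let $y(x,\lambda)$ solve $Ly=\lambda y$ with $y(0)=1$ and $y'(0)=0$, and put
$Z(\lambda)=m(N)y'(N,\lambda)$. Green's formula gives
$(\lambda-\lambda_k)\langle y(\cdot,\lambda),y_k\rangle=-Z(\lambda)y_k(N)$, so
\[
 \langle y_k,y_k\rangle=-Z'(\lambda_k)y_k(N).
\]
The function $Z$ is entire of order at most $1/2$, and its zeros are the simple
zeros $\lambda_k$, $k\ge0$. Hadamard's factorization and $\gamma_0=1$ now give
\begin{equation}\label{eq:multiplier}
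 \gamma_k=\prod_{j>N}\Bigl(1-\frac{\lambda_k}{\lambda_j}\Bigr)\qquad(0\le k\le N).
\end{equation}

\smallskip
\noindent\emph{Step 4: localization.}
Compute the trace of $\mathscr D$ in both bases. By \eqref{eq:gap} and
\eqref{eq:multiplier},
\begin{equation}\label{eq:trace}
 \sum_{j=0}^N\frac{\langle B_j,1-B_j\rangle}{\langle B_j,1\rangle}
 =\sum_{k=0}^N(1-\gamma_k)\le N^{-96}.
\end{equation}
All terms on the left are nonnegative. Hence $\max B_j\ge1/2$, and
Lemma~\ref{lem:band} gives $\|B_j\|_\Z\ge1/4$.

For each integer $0\le i\le N$, the set $[i-\frac14,i+\frac14]\cap[0,N]$ carries
at least the fraction $c/N$ of the measure $m\,dx$. On this set,
$B_j=B_j(i)+O(N^{-50})$. Thus \eqref{eq:trace} implies
$B_j(i)(1-B_j(i))\le CN^{-50}$. Every entry of the matrix $[B_j(i)]_{i,j=0}^N$
is therefore within $CN^{-50}$ of $0$ or $1$. Its rows have sum one, and each
column has an entry at least $1/4$. It follows that the matrix is entrywise
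within $CN^{-50}$ of a permutation matrix. Its minors of order two are
nonnegative, so the permutation is the identity.

Put $b_j=\vartheta B_j$ and apply Lemma~\ref{lem:band}. For $0\le x\le N$, the
integers outside $[0,N]$ contribute only $O(e^{-S})$ to \eqref{eq:lattice}. This
proves \eqref{eq:b-localized}.
\end{proof}

\section{From Bloch functions to polynomials}
\label{sec:polynomials}

We now remove the frequencies above $CS^2$ from \eqref{eq:fourier}. Plain
truncation would leave an error of size about $e^{-CS^3}$, which is too large
for our estimates of minors. We instead insert a cutoff with period $2\ii S$, so
that the modified function still satisfies \eqref{eq:multipliers}.

\subsection{A cutoff compatible with the spectral curve}
Put
\[
 \rho=e^{-10S}=N^{-1000},\qquad\Omega=\{a\in\C:\dist(a,\mathcal P)\ge\rho\}.
\]

\begin{lemma}[Periodic cutoff]
\label{lem:cutoff}
There is an even meromorphic function $\chi$ with period $2\ii S$, real on $\R$
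and with all poles in $\mathcal P$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\chi(a)|\le e^{CS}$ for $a\in\Omega$;
\item $|\chi(a)-1|\le e^{-90S}$ for $|\Re a|\le S^2$;
\item $|\chi(a)|\le\exp(-N^{60})$ for real $a$ with $|a|\ge C_2S^2$, where $C_2$
is an absolute constant.
\end{enumerate}
\end{lemma}

The function $\chi$ is an explicit infinite product, given in
Appendix~\ref{app:cutoff}. For $a\in\Omega$ and real $x$, define
\begin{equation}\label{eq:tilde}
 \widetilde\psi_a(x)=\sqrt{\pi/S}\sum_{l\in\Z}\chi(a+2\pi l)\,
 e^{-(a+2\pi l)^2/(4S)}e^{\ii(\omega(a)+2\pi l)x}.
\end{equation}
By (i), the series converges uniformly on compact subsets of $\Omega$. It
satisfies all three relations in \eqref{eq:multipliers}; the second holds term
by term.

A function on the spectral curve with the same multipliers as a Bloch function
can be obtained from it by a differential operator in $x$. This principle is
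standard for Baker--Akhiezer functions \cite{Krichever}. We need a version of
infinite order with bounds on the coefficients.

\begin{proposition}[The cutoff as a small differential operator]
\label{prop:local}
There are real, continuous, $1$-periodic functions $\alpha_k,\beta_k$ with
$|\alpha_k|,|\beta_k|\le N^{-2000(k+1)}$ such that, for all real $a$ and $x$,
\begin{equation}\label{eq:local}
 \widetilde\psi_a(x)=\psi_a(x)+\sum_{k\ge0}
 \bigl(\alpha_k(x)(\Lame^k\psi_a)(x)+\beta_k(x)(\Lame^k\psi_a)'(x)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$, suppress it from the notation, and put
$R_a=\widetilde\psi_a-\psi_a$. Define
\[
 W(a)=\psi_a\psi_{-a}'-\psi_a'\psi_{-a},\qquad
 \mathcal A(a)=\frac{R_a\psi_{-a}'-R_{-a}\psi_a'}{W(a)},\qquad
 \mathcal B(a)=\frac{\psi_aR_{-a}-\psi_{-a}R_a}{W(a)}.
\]
Then $R_a=\mathcal A\psi_a+\mathcal B\psi_a'$. The functions $W$, $\mathcal A$
and $\mathcal B$ are $1$-periodic in $x$, so we assume $0\le x\le1$.

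We first estimate them near the pole $\ii S$. With $\Theta_\pm=\Theta(x,\pm a)$,
\[
 W=\Theta_+\Theta_-'-\Theta_+'\Theta_--2\ii\kappa\,\Theta_+\Theta_-.
\]
For $|a-\ii S|\le1$, the defining series gives
$|\Theta_\pm|,|\Theta_\pm'|\le e^{2S}$. Completing the square gives
\[
 \Theta(x,\pm\ii S)=e^{S/4\mp Sx}\vartheta_*(x),\qquad\text{so}\qquad
 \Theta(x,\ii S)\Theta(x,-\ii S)\ge1.
\]
Hence $W$ is meromorphic with a simple pole at $\ii S$. On the circle
$|a-\ii S|=\rho$, Cauchy's estimate gives $|\Theta_+\Theta_-|\ge1/2$, while
$|\kappa|\ge e^{10S}$. Thus $|W|\ge|\kappa|/2$ there.

For $a\in\Omega$ with $|\Im a|\le S+1$, we have
\[
 |R_ae^{-\ii x\kappa(a)}|\le
 e^{2S}\sum_l|\chi(a+2\pi l)-1|\,e^{-(\Re a+2\pi l)^2/(4S)}\le e^{-80S}.
\]
Here we used Lemma~\ref{lem:cutoff}(ii) when $|\Re a+2\pi l|\le S^2$. By part
(i) of that lemma, the other terms have sum at most $e^{CS-S^3/4}$. The factors
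$e^{\pm\ii x\kappa}$ cancel in both numerators. Therefore
\begin{equation}\label{eq:AB}
 |\mathcal A|,|\mathcal B|\le e^{-70S}\qquad\text{for }|a-\ii S|=\rho.
\end{equation}

Next, $W$ and the two numerators are odd and $2\pi$-periodic in $a$. By
\eqref{eq:multipliers}, each is multiplied by $e^{2S-2\ii a}$ under
$a\mapsto a+2\ii S$. Any function $Y$ with these properties vanishes at $0$ and
$\pi$. It also vanishes at $\pi+\ii S$, since
\[
 Y(\pi+\ii S)=Y(\pi-\ii S)=Y(-\pi-\ii S)=-Y(\pi+\ii S).
\]
By the argument principle, $W$ has two more zeros than poles in a period
rectangle. It has one pole, so these three zeros are simple and there are no
others. Thus $\mathcal A$ and $\mathcal B$ are even, doubly periodic, continuous
on $\Omega$ and holomorphic in its interior. The maximum principle on the torus
with one disk removed extends \eqref{eq:AB} to all of $\Omega$.

The function $\lambda(a)$ identifies the quotient of the torus by $a\mapsto-a$
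with the Riemann sphere. By Lemma~\ref{lem:bloch}, $|\lambda|>\rho^{-2}$ for
$0<|a-\ii S|\le\rho$. Hence $\mathcal A$ and $\mathcal B$ are holomorphic
functions of $\lambda$ for $|\lambda|\le\rho^{-2}$. Let $\alpha_k(x)$ and
$\beta_k(x)$ be their Taylor coefficients at $\lambda=0$. By Cauchy's formula,
these are continuous in $x$ and bounded by $e^{-70S}\rho^{2k}$. They are real,
because $R_{-a}=\overline{R_a}$ for real $a$, which makes $\mathcal A$ and
$\mathcal B$ real there. Since $\lambda(a)^k\psi_a=\Lame^k\psi_a$, formula
\eqref{eq:local} follows.
\end{proof}

\subsection{Positive local averages}
Put
\[
 M=N^{48},\qquad\eta=1/M,\qquad K=N^{50}.
\]

\begin{lemma}[Representation by positive measures]
\label{lem:measure}
For every real $x$ there is a positive measure $\mu_x$ on $I=[x-\eta,x+\eta]$,
of mass $1+O(N^{-1000})$, such that for all real $a$,
\[
 \left|\frac1{2\eta}\int_I\widetilde\psi_a(y)\,dy-\int\psi_a\,d\mu_x\right|
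 \le e^{-2K}.
\]
\end{lemma}

\begin{proof}
Let $r=\eta/K^2=N^{-148}$. For real $y$ and $g$ holomorphic near the disk
$|z-y|\le r$, put
\[
 \ell_y(g)=\sum_{k=0}^K
 \bigl(\alpha_k(y)(\Lame^kg)(y)+\beta_k(y)(\Lame^kg)'(y)\bigr).
\]
Apply Cauchy's estimates on concentric disks whose radii decrease in steps of
$r/(K+1)\ge N^{-199}$. By \eqref{eq:coefficients}, each application of $\Lame$
or $d/dz$ costs a factor at most $N^{400}$. Hence
\begin{equation}\label{eq:ell}
 |\ell_y(g)|\le N^{-1000}\max_{|z-y|\le r}|g(z)|.
\end{equation}
Define
\[
 \Phi(g)=\frac1{2\eta}\int_I\bigl(g(y)+\ell_y(g)\bigr)\,dy.
\]

Suppose that $p\in\Pi_K$ is nonnegative on $I$, with $\max_Ip=1$. Markov's
inequality gives $|p^{(i)}|\le r^{-i}$ on $I$ for all $i$. By Taylor's formula,
$|p|\le e$ at all complex points within distance $r$ of $I$. The bound for $p'$
also gives $\int_Ip\ge r/2$. Thus
\[
 \Phi(p)\ge\frac1{4K^2}-eN^{-1000}>0.
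\]
So $\Phi$ is a positive functional on the subspace $\Pi_K$ of $C(I)$, which
contains the constants. By the M.~Riesz extension theorem, it is represented
there by a positive measure $\mu_x$ on $I$. The mass is
$\Phi(1)=1+O(N^{-1000})$.

For real $a$, we have $|\psi_a(z)|\le e^{2S}$ when $|\Im z|\le1$. The Taylor
polynomial of $\psi_a$ of degree $K$ at $x$ therefore approximates it within
$e^{-3K}$ on the disk $|z-x|\le2\eta$. With \eqref{eq:ell}, this gives
\[
 \Bigl|\Phi(\psi_a)-\int\psi_a\,d\mu_x\Bigr|\le Ce^{-3K}.
\]
Since $|\lambda(a)|\le1$, the terms with $k>K$ in \eqref{eq:local} have sum at
most $e^{-3K}$ as well.
\end{proof}

\subsection{The polynomial model}
We pass from $[0,N]$ to $[0,1]$ by
\[
 \tau(x)=\sin^2\frac{\pi x}{2N}.
\]
The identity $\sin^2\theta-\sin^2\theta'=\sin(\theta-\theta')\sin(\theta+\theta')$
gives
\begin{equation}\label{eq:tau}
 \frac{|x-x'|^2}{N^2}\le|\tau(x)-\tau(x')|\le\frac{\pi|x-x'|}{2N}
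 \qquad(x,x'\in[0,N]).
\end{equation}
Define $g_j$ on $[0,1]$ by $g_j(\tau(x))=e^{-S(x-j)^2}$. Then
\begin{equation}\label{eq:holder}
 |g_j(t)-g_j(t')|\le\sqrt S\,N\,|t-t'|^{1/2}.
\end{equation}

\begin{proposition}[Almost total nonnegativity on a grid]
\label{prop:grid}
There are real polynomials $v_1,\ldots,v_{N-1}$ of degree at most $CNS^2$ such
that $\|v_j-g_j\|\le N^{-47}$ and every minor of
\[
 \mathbf V=[v_j(i/M)]_{0\le i\le M,\ 1\le j\le N-1}
\]
is at least $-e^{-K/2}$.
\end{proposition}

\begin{proof}
Take $a=a_k$ in \eqref{eq:tilde}, average over $[x-\eta,x+\eta]$, and take the
real part. The $l$th term becomes a real multiple of $\cos(\pi(k+2Nl)x/N)$,
which is a polynomial of degree $|k+2Nl|$ in $\tau(x)$. By
Lemma~\ref{lem:cutoff}(iii), the terms with $|a_k+2\pi l|\ge C_2S^2$ have sum
$O(\exp(-N^{60}))$. Discard them, and combine the resulting polynomials with the
coefficients $c_{jk}$ of Proposition~\ref{prop:basis}. By
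Lemma~\ref{lem:measure}, we obtain polynomials $v_j$ of degree at most $CNS^2$
with
\begin{equation}\label{eq:v}
 \Bigl|v_j(\tau(x))-\int b_j\,d\mu_x\Bigr|\le e^{-K}\qquad(0\le x\le N).
\end{equation}
The functions $b_j$ are even about $0$ and $N$. After reflecting any part of
$\mu_x$ that lies outside $[0,N]$, we may assume in \eqref{eq:v} that $\mu_x$ is
supported in $[x-\eta,x+\eta]\cap[0,N]$. Now \eqref{eq:b-localized} gives
\[
 \|v_j-g_j\|\le\sqrt S\,\eta+CN^{-50}\le N^{-47}.
\]

Let $x_i\in[0,N]$ satisfy $\tau(x_i)=i/M$. By \eqref{eq:tau},
$x_{i+1}-x_i>2\eta$, so the measures $\mu_{x_i}$ have disjoint supports in
increasing order. Each minor of $[\int b_j\,d\mu_{x_i}]$ is therefore an
integral of nonnegative collocation minors of $(b_j)$. This matrix is thus TN,
and its entries lie in $[0,2]$. By \eqref{eq:v}, each of its minors differs from
the corresponding minor of $\mathbf V$ by at most
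$N!\,N3^Ne^{-K}\le e^{-K/2}$.
\end{proof}

\section{Exact total positivity and assembly of the operators}
\label{sec:assembly}

It remains to remove the error in the minors and to normalize the system. The
first step does not raise the degree, and the second raises it by two.

\subsection{Removal of the error}

\begin{proposition}[A localized totally positive polynomial system]
\label{prop:exact}
There are polynomials $u_1,\ldots,u_{N-1}$ of degree at most $CN\log^2N$ that
form a TP system on $[0,1]$ and satisfy $\|u_j-g_j\|\le N^{-10}$.
\end{proposition}

\begin{proof}
Put $t^*=\eta+(1-2\eta)t$ and $u_j(t)=(\mathscr B_Mv_j)(t^*)$. The Bernstein
operator does not increase the degree of a polynomial. By \eqref{eq:holder} and
the variance of the binomial distribution,
\[
 \|u_j-g_j\|\le N^{-47}+\sqrt S\,N(M^{-1/4}+\eta^{1/2})\le N^{-10}.
\]

Fix a set $J=\{j_1<\cdots<j_k\}$ of indices and points
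$0\le t_1<\cdots<t_k\le1$. Put $z_r=t_r^*/(1-t_r^*)\in[1/M,M]$. By
Cauchy--Binet,
\begin{equation}\label{eq:cb}
 \det[u_{j_s}(t_r)]=\prod_r(1-t_r^*)^M\prod_{r<r'}(z_{r'}-z_r)
 \sum_I\sigma_I\det\mathbf V[I\mid J],
\end{equation}
where $I=\{i_1<\cdots<i_k\}$ runs over the $k$-element subsets of
$\{0,\ldots,M\}$, and
\[
 \sigma_I=\prod_{s=1}^k\binom M{i_s}\cdot
 \frac{\det[z_r^{i_s}]}{\prod_{r<r'}(z_{r'}-z_r)}.
\]
The last quotient is a Schur polynomial of degree at most $kM$. By the tableau
formula, it is a sum of at least one and at most $k^{kM}$ monomials, each with
coefficient one. Hence
\[
 M^{-NM}\le\sigma_I\le(2NM)^{NM},\qquad\text{so}\qquad
 |\log\sigma_I|\le CN^{49}\log N.
\]

Choose $i_s$ with $|i_s/M-\tau(j_s)|\le1/M$. These integers increase with $s$ by
\eqref{eq:tau}. For this choice of $I$, \eqref{eq:holder} shows that
$\mathbf V[I\mid J]$ is entrywise within $N^{-22}$ of the identity. Its
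determinant is thus at least $2^{-N}$. By Proposition~\ref{prop:grid}, the sum
in \eqref{eq:cb} is at least
\[
 2^{-N}e^{-CN^{49}\log N}-2^{M+1}e^{CN^{49}\log N}e^{-N^{50}/2},
\]
which is positive for large $N$.
\end{proof}

\subsection{The operators}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For $n$ below any fixed bound, the Bernstein operator satisfies (i) and (ii).
For large $n$, take $N=\lfloor cn/\log^2n\rfloor$, with $c$ so small that the
polynomials in Proposition~\ref{prop:exact} have degree at most $n-2$.

\smallskip
\noindent\emph{Step 1: the nodes.}
On $\tau([j,j+S^{-1/2}])$ we have $g_j\ge1/e$, so \eqref{eq:tau} gives
$\int_0^1u_j\ge c/(SN^2)$. Outside $J_j=\tau([j-\frac13,j+\frac13])$, we have
$u_j\le N^{-10}+e^{-S/9}\le2N^{-10}$. The probability density
$\widehat u_j=u_j/\int_0^1u_j$ therefore satisfies
\begin{equation}\label{eq:tail}
 \int_{[0,1]\setminus J_j}\widehat u_j\le N^{-7}.
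\end{equation}
Let $\xi_j=\int_0^1y\,\widehat u_j(y)\,dy$ for $1\le j\le N-1$. This point is
within $N^{-7}$ of $J_j$. By \eqref{eq:tau},
\begin{equation}\label{eq:nodes}
 \tau(j-\tfrac12)<\xi_j<\tau(j+\tfrac12).
\end{equation}
Put $\xi_0=0$ and $\xi_N=1$.

\smallskip
\noindent\emph{Step 2: definition and shape preservation.}
For $f\in C[0,1]$, let $d_j=(f(\xi_{j+1})-f(\xi_j))/(\xi_{j+1}-\xi_j)$, and define
\begin{equation}\label{eq:T}
 T_nf(t)=f(0)+d_0t+\sum_{j=1}^{N-1}(d_j-d_{j-1})\int_0^t(t-y)\widehat u_j(y)\,dy.
\end{equation}
This polynomial belongs to $\Pi_n$. The formula shows that $T_n$ fixes linear
functions and preserves convexity.

Apply Lemma~\ref{lem:integration} to $(\widehat u_j)$, obtaining a TP system
$q_0,\ldots,q_{N-1}$. Summation by parts gives $(T_nf)'=\sum_jd_jq_j$, so $T_n$
preserves monotonicity. In the notation of that lemma, $\int_0^1U_j=1-\xi_j$ for
$0\le j\le N$. Hence $\widehat q_j=q_j/(\xi_{j+1}-\xi_j)$ is a probability
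density. Put $Q_j(t)=\int_0^t\widehat q_j$, $Q_{-1}=1$ and $Q_N=0$. Then
\[
 T_nf=f(0)+\sum_{j=0}^{N-1}\bigl(f(\xi_{j+1})-f(\xi_j)\bigr)Q_j
 =\sum_{j=0}^Nf(\xi_j)(Q_{j-1}-Q_j).
\]
A second application of Lemma~\ref{lem:integration} shows that the polynomials
$p_j=Q_{j-1}-Q_j$ are TP on $(0,1)$. By (T1), $T_n\in\mathcal V_n$. This proves
(i).

\smallskip
\noindent\emph{Step 3: the second moment.}
Let $t=\tau(x)\in[\xi_i,\xi_{i+1}]$. Replacing each integral in \eqref{eq:T} by
$(t-\xi_j)_+$ gives the piecewise linear interpolant of $f$. Therefore
\begin{equation}\label{eq:moment}
 T_ne_2(t)-t^2=(t-\xi_i)(\xi_{i+1}-t)+\sum_{j=1}^{N-1}(\xi_{j+1}-\xi_{j-1})r_j(t),
\end{equation}
where
\[
 r_j(t)=\int_0^1(t-y)_+\widehat u_j(y)\,dy-(t-\xi_j)_+
 =\int_0^1(y-t)_+\widehat u_j(y)\,dy-(\xi_j-t)_+.
\]
Jensen's inequality and these two expressions give
\[
 0\le r_j(t)\le\min\Bigl\{t,\,1-t,\,\int_0^1|y-\xi_j|\widehat u_j(y)\,dy\Bigr\}.
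\]

Put $\varrho=N^{-1}\sqrt{t(1-t)}+N^{-2}$. Since
$\tau'=(\pi/N)\sqrt{\tau(1-\tau)}$ on $[0,N]$ and $|\tau''|\le CN^{-2}$, we have
$|\tau(x')-t|\le C\varrho$ for $|x'-x|\le3$. By \eqref{eq:tail} and
\eqref{eq:nodes}, the first term in \eqref{eq:moment} and the at most three
terms with $|j-x|\le1$ are each bounded by
\[
 C\varrho\min\{\varrho,t,1-t\}\le CN^{-2}t(1-t).
\]
For the last inequality, consider separately the cases $t(1-t)\ge N^{-2}$ and
$t(1-t)<N^{-2}$.

If $j>x+1$, then $t$ lies to the left of $J_j$ and of $\xi_j$, so
$r_j(t)\le N^{-7}t$ by \eqref{eq:tail}. In this case $1-t\ge N^{-2}$ by
\eqref{eq:tau}, and hence $r_j(t)\le N^{-5}t(1-t)$. The second expression for
$r_j$ gives the same bound when $j<x-1$. Since
$\sum_j(\xi_{j+1}-\xi_{j-1})\le2$, this proves (ii).

\smallskip
\noindent\emph{Step 4: the modulus estimate.}
Every positive linear operator $T$ on $C[0,1]$ that fixes $e_0$ and $e_1$
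satisfies P\u alt\u anea's inequality \cite[Chapter~2]{Paltanea}
\[
 |Tf(t)-f(t)|\le\Bigl(1+\frac{Te_2(t)-t^2}{2h^2}\Bigr)\omega_2(f,h)
 \qquad(0<h\le\tfrac12).
\]
For $0<t<1$, take $h=h_n\sqrt{t(1-t)}$ and use (ii). This gives (iii) for all
$n\ge2$, and the endpoints follow by continuity.
\end{proof}

\subsection{The exact orders}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:lipschitz}]
The upper bounds follow from parts (ii) and (iii) of
Theorem~\ref{thm:construction}. The lower bound in Theorem~\ref{thm:main} was
proved in Section~\ref{sec:lower}. For the corollary, let $T\in\mathcal V_n$ and
take $f$ from Theorem~\ref{thm:obstruction} with $h=c_0h_n$. Then
\[
 \omega_2(f,s)\le C\min\{1,s^2/h^2\}\le C(s/h)^\alpha.
\]
Thus $ch^\alpha f\in\mathcal H^\alpha$, and the error of $T$ on this function
exceeds $ch^\alpha/2$.
\end{proof}

\begin{remark}[Equidistant data]
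Let $I_n$ be piecewise linear interpolation at the points $i/n$. It is variation
diminishing, fixes linear functions, and satisfies
$\|I_ne_2-e_2\|=1/(4n^2)$. Hence $T_nI_n\in\mathcal V_n$ also attains the order
in Theorem~\ref{thm:main}. It uses only the values $f(i/n)$, the same data as
$\mathscr B_n$.
\end{remark}

\appendix

\section{The Lam\'e identities}
\label{app:lame}

\begin{proof}[Proof of Lemma~\ref{lem:bloch}]
The identity
\[
 \cot\frac{a-\ii y}2+\cot\frac{a+\ii y}2=\frac{2\sin a}{\cosh y-\cos a}
\]
gives
\[
 \kappa(a)=S\lim_{R\to\infty}\sum_{k=-R}^{R-1}\cot\frac{a-(2k+1)\ii S}2.
\]
Since $\cot z\to\mp\ii$ as $\Im z\to\pm\infty$, a shift of the index gives
$\kappa(a+2\ii S)=\kappa(a)-2\ii S$. Thus $\omega$ has period $2\ii S$, and
$\kappa'$ is elliptic with one double pole per period. Separating the term $k=0$
and pairing the terms $\pm k$ gives the estimate near $\ii S$. Poisson summation
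gives \eqref{eq:fourier}, and \eqref{eq:multipliers} follows from it.

For the differential equation, write $\Theta(x,a)=e^{-Sx^2}P(2Sx+\ii a)$, where
$P(v)=\sum_je^{-Sj^2+jv}$. By Jacobi's triple product, the zeros of $P$ are
simple and form the set $\ii\pi+S+2S\Z+2\pi\ii\Z$, and
\[
 \frac{P'(v)}{P(v)}=\sum_{k\ge0}\frac{\sinh v}{\cosh((2k+1)S)+\cosh v}.
\]
For $a\notin\mathcal P$, consider the function of $x$
\[
 H=\frac{\psi_a''}{\psi_a}-2\frac{\vartheta_*'}{\vartheta_*}\frac{\psi_a'}{\psi_a}
 +\frac{\vartheta_*''}{\vartheta_*}
 =\Bigl(\frac{\psi_a'}{\psi_a}+\frac{\vartheta_*'}{\vartheta_*}\Bigr)'
 +\Bigl(\frac{\psi_a'}{\psi_a}-\frac{\vartheta_*'}{\vartheta_*}\Bigr)^2.
\]
Both logarithmic derivatives have period $1$, and both decrease by $2\pi\ii$
under $x\mapsto x+\ii\pi/S$. Hence $H$ is elliptic. Each of $\psi_a$ and
$\vartheta_*$ has one simple zero per period. That of $\vartheta_*$ is
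$x_0=\ii\pi/(2S)$, and $\psi_a(x_0)\ne0$ because $a\notin\mathcal P$. So $H$ has
at most simple poles at these two points.

The formula for $P'/P$ gives
\[
 \frac{\psi_a'(x_0)}{\psi_a(x_0)}=-2Sx_0-\ii\kappa(a)+\ii\kappa(a)=-\ii\pi.
\]
The function $e^{Sx^2}\vartheta_*(x)=\sum_{j\in\Z+1/2}e^{-Sj^2+2Sjx}$ is odd about
$x_0$, so $\vartheta_*''(x_0)/\vartheta_*'(x_0)=-4Sx_0=-2\pi\ii$. The residue of
$H$ at $x_0$ is therefore zero. An elliptic function with at most one simple
pole per period is constant, so $H=-E(a)$ is independent of $x$. Evaluation at
$x=0$ gives $E(0)=E_0$, and thus $\Lame\psi_a=(E(a)-E(0))\psi_a$.

By \eqref{eq:multipliers}, $E$ has periods $2\pi$ and $2\ii S$. It is
holomorphic off $\mathcal P$, as one sees by evaluating $H$ at a real point where
$\psi_a\ne0$. Since $\Theta(0,\ii S)\ne0$, evaluation at $x=0$ gives
\[
 E(a)=\kappa(a)^2+O(|a-\ii S|^{-1})=\frac{4S^2}{(a-\ii S)^2}+O(|a-\ii S|^{-1})
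\]
as $a\to\ii S$ with $S$ fixed. Hence $E+2S\kappa'$ is elliptic with at most one
simple pole per period, and is constant. This proves the formula for $\lambda$.
\end{proof}

\section{Construction of the cutoff}
\label{app:cutoff}

The multiplicities of the poles of $\chi$ double over each horizontal distance
of order $S$. This growth is slow enough that the decay gained from the earlier
poles outweighs the loss near the later ones.

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Put $\delta=2\pi^2/S$, write $s=\pi\Re a/S$, and let
\[
 G(a)=\prod_{l\ge0}\bigl(1+e^{\pi(a-2\pi l)/S}\bigr).
\]
This entire function has period $2\ii S$, is positive on $\R$, and has all its
zeros in $\mathcal P$. Summing the principal logarithms of the factors gives
\begin{equation}\label{eq:G-left}
 |\log G(a)|\le CSe^s\qquad(s\le-1).
\end{equation}
We claim that, with an absolute constant $C_1$,
\begin{equation}\label{eq:G-lower}
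 \log|G(a)|\ge\frac S{4\pi^2}s_+^2-C_1S\min\{1,e^s\}\qquad(a\in\Omega).
\end{equation}
For $s\le-1$, this follows from \eqref{eq:G-left}. For $s>-1$, the logarithm of
the modulus of the $l$th factor is at least
\[
 (s-\delta l)_++\log\bigl(1-e^{-|s-\delta l|}\bigr).
\]
Over the indices with $|s-\delta l|\ge\delta$, the second terms have sum at
least $2\sum_{i\ge1}\log(1-e^{-\delta i})\ge-C/\delta$. There are at most two
other indices. For these, the condition $a\in\Omega$ shows that the factor has
modulus at least $c\rho/S$, so its logarithm is at least $(s-\delta l)_+-CS$.
Since $\sum_{l\ge0}(s-\delta l)_+\ge s_+^2/(2\delta)$, the claim follows.

Fix an absolute constant $\Delta_0\ge4$ with $\Delta_0^2/(32\pi^2)\ge3C_1+1$.
As $\delta<1$, there are integers $l_0,l_1$ with
\[
 s_0:=\delta l_0\in[100S,100S+1],\qquad
 \Delta:=\delta l_1\in[\Delta_0,\Delta_0+1].
\]
Define
\[
 F(a)=\prod_{r\ge0}G\bigl(a-2\pi(l_0+rl_1)\bigr)^{2^r},\qquad
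 \chi(a)=\frac1{F(a)F(-a)}.
\]
By \eqref{eq:G-left} and $2e^{-\Delta}<1/2$, the product converges locally
uniformly, and $|\log F(a)|\le CSe^{s-s_0}$ for $s\le s_0-1$. If
$|\Re a|\le S^2$, then $|s|\le\pi S$, and (ii) follows. The assertions about
symmetry, periodicity and poles follow from those for $G$.

Let $a\in\Omega$, and let $p\ge0$ be the least integer with
$s<s_0+(p+\frac12)\Delta$. Apply \eqref{eq:G-lower} to each factor of $F$; this
is allowed because $\Omega$ is invariant under translation by $2\pi$. The
negative terms have total size at most
\[
 C_1S\Bigl(\sum_{r=0}^p2^r+\sum_{i\ge1}2^{p+i}e^{-(i-1/2)\Delta}\Bigr)
 \le3C_1S\,2^p.
\]
If $p\ge1$, the factor $r=p-1$ contributes a positive term of size at least
\[
 2^{p-1}\frac S{4\pi^2}\Bigl(\frac\Delta2\Bigr)^2\ge(3C_1+1)S\,2^p.
\]
Thus $\log|F(a)|\ge-3C_1S$ when $p=0$, and $\log|F(a)|\ge2^pS$ when $p\ge1$.
Since $\Omega=-\Omega$, this proves (i).

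Finally, choose the absolute constant $C_2$ so that every real $a\ge C_2S^2$
has $p\ge S$. For such $a$,
\[
 \log|\chi(a)|\le3C_1S-2^SS\le-N^{60},
\]
because $2^S=N^{100\log2}\ge N^{69}$. Evenness gives (iii).
\end{proof}

\end{document}
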